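\documentclass{article}

\usepackage[australian]{babel}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=\arabic*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dvol}{dvol}

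\title{Reconstruction of space(time) from commutative spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove a Lorentzian version of Connes' reconstruction theorem.
First, in the classical case, we characterise Cauchy temporal functions by a unitary group built from the Dirac operator and the lapse.
Second, in Riemannian signature, we extend the reconstruction theorem to non-unital algebras, obtaining manifolds which need not be compact or complete. The proof uses no dimension axiom, no orientation cycle and no Dixmier trace.
By Wick rotation we then show that commutative Lorentzian triples are exactly the triples of Dirac-type operators on time-oriented Lorentzian manifolds. One further axiom singles out the globally hyperbolic ones.
\end{abstract}

\section{Introduction}

Spectral triples are regarded as noncommutative manifolds because the commutative ones can be recognised as manifolds. This is the reconstruction theorem, which Connes formulated in \cite{Con96} and proved in \cite{Con13}, after earlier work of Rennie and V\'arilly \cite{RV06}. It derives a \emph{compact Riemannian} geometry from five axioms: dimension, order one, (strong) regularity, orientability, and finiteness with absolute continuity. Its variants \cite{LRV12,Cac12} also concern compact Riemannian manifolds.

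Several notions of Lorentzian spectral triple have been proposed. They use Krein spaces \cite{Str06,PS06,Dun16,BB18}, Wick rotations \cite{DPR13,DR16}, a time operator \cite{Fra14}, or foliations \cite{Haw97,KP01,PV04,Dun18}. In each approach suitable spacetimes give examples. To our knowledge the converse, that an abstract commutative Lorentzian triple comes from a spacetime, has remained open. There are two obstacles. The Dirac operator is not elliptic, so its smooth domain does not consist of smooth sections. Moreover, a spacetime without closed timelike curves is never compact, so a Wick rotation does not bring us within reach of Connes' theorem. Axioms for non-unital spectral triples have been studied in \cite{Ren03,GGISV04}, but we know of no reconstruction theorem in that setting either.

In this article we solve the Lorentzian reconstruction problem. Our starting point is the construction of van den Dungen \cite{Dun18}, which assembles a family of spectral triples and a family of lapse operators into the operator
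\begin{equation}
\label{eq:product}
D=\mJ\big(-N_\bullet^{-\frac12}\partial_tN_\bullet^{-\frac12}-i\widetilde D_\bullet\big).
\end{equation}
Two ideas drive that construction. Multiplying the time derivative by $\mp i$ turns $D$ into a Riemannian operator $D_\pm$, and multiplying by $N_\bullet^{\frac12}$ on both sides removes the lapse from the time derivative. We apply these ideas to an abstract triple, for which no manifold or foliation is given. The operator $D_+$ will produce the manifold, and the operator $iN^{\frac12}\mJ DN^{\frac12}$ will detect global hyperbolicity.

Section~\ref{sec:classical} treats the classical case. We show that a temporal function is Cauchy exactly when $iN^{\frac12}\mJ DN^{\frac12}$ generates a unitary group preserving the compactly supported smooth sections (Theorem~\ref{thm:cauchy}).

In Section~\ref{sec:riem} we prove a reconstruction theorem for arbitrary Riemannian manifolds (Theorem~\ref{thm:riem}). From \cite{Con13} we take the closed graph estimates, the use of oscillating vectors, and the idea of exponentiating derivations. The resulting flows give a small ball through each point of the spectrum, as in Sussmann's orbit theorem \cite{Sus73}. The new step is to show that this ball is a neighbourhood of the point. Where Connes uses the orientation cycle, the Dixmier trace and Voiculescu's obstruction, we use finite propagation speed, in the manner of \cite{CGT82}. This argument is local, and it weakens the hypotheses even in the unital case (Corollary~\ref{coro:unital}).

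Section~\ref{sec:lor} contains our main results. Commutative Lorentzian triples correspond to time-oriented Lorentzian manifolds with a Dirac-type operator (Theorem~\ref{thm:lor}). Those with a deterministic time operator are globally hyperbolic and have the form \eqref{eq:product}, and every globally hyperbolic spin manifold occurs (Theorem~\ref{thm:gh}).

Finally, we mention two limits of these results. As in Connes' theorem, the axioms leave the zeroth-order part of $D$ free. Also, we assume the Clifford relation $[D,a]^2\in\A$. In the unital Riemannian case it follows from the strong regularity assumed in \cite[Theorem 1.1]{Con13}, but we do not derive it from ordinary regularity.

\section{Dirac-type operators on space(time)s}
\label{sec:classical}

Manifolds are smooth, Hausdorff, second countable and without boundary. Their components may have different dimensions. Vector bundles have non-zero finite rank on each component. Hermitian metrics are positive-definite, and linear in the second variable.

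\subsection{Wick rotation}

Let $D$ be a first-order differential operator on a Hermitian bundle $E$ over a pseudo-Riemannian manifold $(M,g)$, and write $\gamma(da):=[D,a]$. We say that $D$ is of \emph{Dirac type} if $\gamma(\zeta)^2=-g^{-1}(\zeta,\zeta)$ for all covectors $\zeta$. We consider $D$ on the domain $\E:=\Gamma_c^\infty(E)\subset L^2(M,E)$.

\begin{defn}
A \emph{Dirac space} $(M,g,E,D)$ is a Riemannian manifold with a symmetric operator of Dirac type.
A \emph{Dirac spacetime} $(M,g,\nu,E,D)$ is a manifold of signature $(-,+,\dots,+)$ with a unit timelike vector field $\nu$ and an operator of Dirac type, such that $\mJ:=\gamma(g(\nu,\cdot))$ is self-adjoint and $i\mJ D$ is symmetric. We declare $\nu$ to be future-directed.
\end{defn}

The last condition says that $iD$ is symmetric for the Krein product $\la\cdot|\mJ\cdot\ra$. The Dirac operator of a space- and time-oriented Lorentzian spin manifold gives a Dirac spacetime for every choice of a future-directed $\nu$ (see \cite{Bau81} and \cite[\S2]{Dun18}).

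On a Dirac spacetime the formal adjoint of $D$ is $-\mJ D\mJ$. Hence $D=D_1+iD_2$ with symmetric operators $D_1$ and $D_2$, and following \cite{DR16,Dun18} we define the \emph{Wick rotation} $D_+$ by
\begin{equation}
\label{eq:wick}
D_1:=\tfrac12(D-\mJ D\mJ),\qquad D_2:=\tfrac1{2i}(D+\mJ D\mJ),\qquad D_+:=D_1+D_2 .
\end{equation}
The operator $D_1$ anticommutes with $\mJ$, while $D_2$ commutes with $\mJ$. From the anticommutator $\{[D,a],\mJ\}=-2\nu(a)$ and $\mJ^2=1$ we obtain, purely algebraically,
\begin{equation}
\label{eq:symbols}
[D_1,a]=[D,a]+\nu(a)\mJ,\qquad [D_2,a]=i\nu(a)\mJ,\qquad [D_+,a]^2=[D,a]^2-2\nu(a)^2 .
\end{equation}
Thus $(M,g_+,E,D_+)$ is a Dirac space for the metric given by $g_+^{-1}=g^{-1}+2\nu\otimes\nu$. The metrics $g$ and $g_+$ have the same volume density.

\subsection{Temporal functions}

Consider a Dirac spacetime with real smooth functions $T$ and $N>0$ such that
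\begin{equation}
\label{eq:time}
[D,T]=-N^{-1}\mJ .
\end{equation}
Equivalently, $\grad T=-N^{-1}\nu$, so that $T$ is a temporal function with lapse $N$ and unit normal $\nu$. We call $T$ \emph{Cauchy} if $\Sigma_t:=T^{-1}(t)$ is a Cauchy hypersurface for every $t\in\R$. The symmetric operator
\begin{equation}
\label{eq:K}
K:=iN^{\frac12}\mJ DN^{\frac12}
\end{equation}
on $\E$ satisfies $[K,T]=-i$. For the operator \eqref{eq:product} it equals $-i\partial_t+N_\bullet^{\frac12}\widetilde D_\bullet N_\bullet^{\frac12}$, which is Howland's stationary form of a time-dependent Hamiltonian \cite{How74}.

We will use the following three known results.
\begin{itemize}
\item \emph{Symmetric hyperbolic systems} \cite[\S5]{Bar15}. Let $P$ be a first-order operator on a globally hyperbolic manifold, whose symbol $[P,a]$ is Hermitian for real $a$, and positive-definite wherever $da$ is timelike and $a$ increases to the future. Smooth data on a spacelike Cauchy hypersurface determine a unique smooth solution of $Pw=0$. It is supported in the causal future and past of the support of the data.
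\item \emph{Gaussian beam phases} \cite{Ral82,Sbi15}. Near a compact embedded segment of a null geodesic $\sigma$ there is a smooth complex function $\varphi$ with $\grad\varphi=\dot\sigma$ on $\sigma$, with $g^{-1}(d\varphi,d\varphi)=O(\mathsf d^3)$, and with $\operatorname{Im}\varphi$ comparable to $\mathsf d^2$. Here $\mathsf d$ is a Riemannian distance to $\sigma$.
\item \emph{Geroch's criterion} \cite{Ger70}. In a connected spacetime of dimension at least two, a closed acausal hypersurface is Cauchy if every inextendible null geodesic crosses it from its chronological past to its chronological future.
\end{itemize}

\begin{thm}
\label{thm:cauchy}
The following statements are equivalent.
\begin{enumerate}
\item The temporal function $T$ is Cauchy.
\item The operator $K$ is essentially self-adjoint, and $V_s:=e^{-is\overline K}$ preserves $\E$ for all $s\in\R$.
\end{enumerate}
\end{thm}
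\begin{proof}
Assume 1), and consider $P:=\partial_s+iK$ on $\R\times M$. The function $r:=s-T$ commutes with $P$. We equip $\R\times M$ with the metric $4N^2dr^2+g$, for which $ds$ is timelike. A causal curve projects to a causal curve in $M$ and satisfies $|\dot r|\le\frac12|\dot T|$. If it is inextendible, then so is its projection, so $T$ and $s=r+T$ take all real values along it. Hence the level sets of $s$ are Cauchy hypersurfaces.

The symbol of $P$ at $\kappa\,dr+\zeta$ is $-N\mJ\gamma(\zeta)$. By \eqref{eq:symbols} it is Hermitian with eigenvalues $N(\zeta(\nu)\pm|\zeta^\perp|)$, where $\zeta^\perp$ is the restriction of $\zeta$ to $\nu^\perp$. So $P$ is symmetric hyperbolic. For $\xi\in\E$, the solution of $Pw=0$ with $w(0)=\xi$ has compact support over bounded intervals of $s$. Since $K$ is symmetric, the maps $\xi\mapsto w(s)$ extend to a strongly continuous unitary group preserving $\E$. A dense invariant subspace of differentiable vectors is a core for the generator \cite[Theorem VIII.10]{RS}, and 2) follows.

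Now assume 2). We proceed in three steps.

\emph{Step 1: supports are uniformly bounded.}
For compact $Z\subset M$, let $\E_Z$ be the Fr\'echet space of smooth sections supported in $Z$. Choose compact sets $Z_j$ whose interiors exhaust $M$. For fixed $s$, the closed subspaces $\{\xi\in\E_Z:\supp V_s\xi\subset Z_j\}$ cover $\E_Z$. By Baire's theorem, $V_s\E_Z\subset\E_{Z_j}$ for some $j$. The closed sets $\{s:V_s\E_Z\subset\E_{Z_j}\}$ therefore cover $\R$, so one of them contains an open interval. Finitely many translates of this interval cover any given $[-s_0,s_0]$. The group law then gives a compact $Z'$ with $V_s\E_Z\subset\E_{Z'}$ for all $|s|\le s_0$.

\emph{Step 2: $T$ is unbounded above on each inextendible null geodesic $\sigma$.}
Suppose that its supremum $t_*$ is finite, and let $p(t)$ be the point of $\sigma$ where $T=t$. Fix a point $p(t_0)$ and a compact neighbourhood $Z$ of it, and take $Z'$ from Step~1 with $s_0=t_*-t_0$. Causal vectors satisfy $g_+(v,v)\le2N^2dT(v)^2$. If $p(t)$ stayed in $Z'$ for $t_0<t<t_*$, then this part of $\sigma$ would have finite $g_+$-length and an endpoint, so $\sigma$ would be extendible. Hence $p(t_0+s_1)\notin Z'$ for some $0<s_1<s_0$.

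Take a phase $\varphi$ along a segment slightly longer than $p([t_0,t_0+s_1])$. We have
\[
e^{-i\lambda\varphi}D^2e^{i\lambda\varphi}=\lambda^2g^{-1}(d\varphi,d\varphi)+i\lambda[D^2,\varphi]+D^2 .
\]
Since $[[D^2,\varphi],b]=-2g^{-1}(d\varphi,db)$, the condition $[D^2,\varphi]\alpha=0$ on $\sigma$ is a linear ordinary differential equation. We solve it with $\gamma(d\varphi)\alpha\ne0$ at $p(t_0)$, and extend $\alpha$ to a section supported in a thin tube around the segment. With $n$ the dimension of this component of $M$, put
\[
\psi_\lambda:=\lambda^{\frac{n-1}4-1}D(e^{i\lambda\varphi}\alpha),\qquad
w_\lambda(s):=\chi(T-s)N^{-\frac12}\psi_\lambda\in\E\qquad(0\le s\le s_1).
\]
Here $\chi\in C_c^\infty(\R)$ satisfies $\chi(t_0)=1$. We choose the tube and $\supp\chi$ so small that $w_\lambda(0)$ is supported in $Z$ and $w_\lambda(s_1)$ vanishes on $Z'$.

On the tube, the $L^2$-norm of $\mathsf d^je^{i\lambda\varphi}$ is comparable to $\lambda^{-j/2-(n-1)/4}$ as $\lambda\to\infty$. Therefore $\|D\psi_\lambda\|=O(\lambda^{-1/2})$ there, while $\|w_\lambda(0)\|$ is bounded away from zero. From $[K,T]=-i$ we get
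\[
(\partial_s+iK)w_\lambda(s)=-\chi(T-s)N^{\frac12}\mJ D\psi_\lambda .
\]
Duhamel's formula gives $\|V_{s_1}w_\lambda(0)-w_\lambda(s_1)\|\to0$. But these two vectors are orthogonal, and the first has norm $\|w_\lambda(0)\|$. This is a contradiction.

\emph{Step 3: conclusion.}
In the same way, $T$ is unbounded below on $\sigma$. On components of dimension at least two, 1) now follows from Geroch's criterion. A component of dimension one is an interval with coordinate $T$. There Step~2 applies with $\psi_\lambda$ replaced by a non-zero solution of $D\psi=0$, and shows that $T$ is onto $\R$.
\end{proof}

\begin{remark}
Essential self-adjointness alone is not enough. Removing a point from Minkowski space of dimension at least two destroys global hyperbolicity, but does not change the closure of $K$.
\end{remark}

The next statement is shown in \cite{Dun18} for the spin Dirac operator in even dimensions, when $\nu$ is geodesic. We avoid that assumption by transporting sections with $D_2$ instead of the spin connection.

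\begin{prop}
\label{prop:slices}
Let $T$ be Cauchy. Then $(M,g)\simeq(\Sigma_0\times\R,g_\bullet-N^2dT^2)$, and there is a unitary $L^2(M,E)\simeq L^2(\R,\mH_0)$ under which $\mJ$ is constant and $D$ has the form \eqref{eq:product}. Each $\widetilde D_t$ anticommutes with $\mJ$, and corresponds to a symmetric operator of Dirac type on $(\Sigma_t,g_t)$.
\end{prop}
\begin{proof}
The timelike vector field $N\nu$ satisfies $N\nu(T)=1$. It is complete because $T$ is Cauchy, and its flow gives the splitting. Let $\mH_t:=L^2(\Sigma_t,E;N\dvol_{g_t})$, so that $\|\xi\|^2=\int\|\xi\|_{\mH_t}^2dt$.

The operator $Q:=-iN^{\frac12}\mJ D_2N^{\frac12}$ is skew-symmetric, commutes with $\mJ$, and satisfies $[Q,a]=N\nu(a)$. Solving $Q\psi=0$ along the flow identifies the compactly supported sections over the different $\Sigma_t$. For such $\psi$ and real $f,h\in C_c^\infty(\R)$, skew-symmetry applied to $f(T)\psi$ and $h(T)\psi$ gives $\int(fh)'\|\psi\|^2_{\mH_t}dt=0$. So the identifications are unitary, and they turn $Q$ into $\partial_t$. Finally, $\widetilde D:=i\mJ D_1$ is symmetric and anticommutes with $\mJ$. By \eqref{eq:symbols} it commutes with $T$ and satisfies $[\widetilde D,a]^2=-|(da)^\perp|^2$ for real $a$. Now $D=D_1+iD_2$ is exactly \eqref{eq:product}.
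\end{proof}

\section{Commutative Riemannian triples}
\label{sec:riem}

\subsection{The axioms}

From now on $\mH$ is a separable Hilbert space, and $\A\subset B(\mH)$ is a commutative $*$-algebra with \emph{local units}: for each $a\in\A$ there is $u=u^*\in\A$ with $ua=a$. Using $u+v-uv$, one finds a common local unit for any finite set. The norm closure of $\A$ is $C_0(X)$ for a locally compact Hausdorff space $X$, and $\A\subset C_c(X)$. We call self-adjoint elements of $\A$ \emph{real}.

\begin{defn}
\label{defn:riem}
Let $\E\subset\mH$ be a dense subspace with $\A\E=\E$, and let $D\colon\E\to\E$ be linear. We call $(\A,\mH,D)$ a \emph{commutative Riemannian triple} if the following conditions hold.
\begin{itemize}
\item[(C)] \emph{Order one and Clifford relation.} For $a,b\in\A$ we have $[[D,a],b]=0$ and $[D,a]^2\in\A$, as operators on $\E$.
\item[(R)] \emph{Regularity.} The operator $D$ is symmetric, and $D^2$ has a self-adjoint extension $\Delta\ge0$ with the following properties. Write $\Lambda:=1+\Delta$, $\mH^k:=\Dom\Lambda^{k/2}$, $\|\xi\|_k:=\|\Lambda^{k/2}\xi\|$ and $\mH^\infty:=\bigcap_k\mH^k$. Then $\A\mH^\infty=\E$, and
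\[
\|\ad_\Delta^m(a)\xi\|\le C_{a,m}\|\xi\|_m\qquad(a\in\A,\ m\ge0,\ \xi\in\mH^\infty).
\]
\item[(F)] \emph{Finiteness.} There are a positive Radon measure $\mu$ on $X$ and a Hermitian form $(\cdot|\cdot)\colon\E\times\E\to\A$, which is $\A$-linear in the second variable, such that $\la\xi|\eta\ra=\int(\xi|\eta)\,d\mu$. Each $a\in\A$ has a \emph{frame}, that is, a finite family $\xi_j\in\E$ with $a\eta=\sum_j(\xi_j|a\eta)\xi_j$ for all $\eta\in\E$.
\end{itemize}
\end{defn}

The inclusion $\E\subset\mH^\infty$ is automatic, so the commutators in (R) are defined. For unital $\A$, condition (F) says that $\E=\mH^\infty$ is a finitely generated projective module with a self-dual Hermitian structure. This is Connes' finiteness axiom, except that $\mu$ need not come from a Dixmier trace. We make no summability or compactness assumption on the resolvent.

\begin{prop}
\label{prop:classical}
For each Dirac space, $(C_c^\infty(M),L^2(M,E),D)$ is a commutative Riemannian triple.
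\end{prop}
\begin{proof}
Condition (C) is clear. Frames are obtained by multiplying local orthonormal bases by cut-off functions whose squares add up to $1$ on $\supp a$. For (R), take $\Delta=D^*\overline D$. Interior elliptic regularity gives $\A\mH^\infty=\Gamma_c^\infty(E)$, and bounds the Sobolev norm of order $m$ over a compact set by a multiple of $\|D^m\xi\|+\|\xi\|\le2\|\xi\|_m$. As $D^2$ has scalar principal symbol, $\ad^m_\Delta(a)$ is a compactly supported differential operator of order at most $m$.
\end{proof}

\begin{assumption}
Up to Theorem~\ref{thm:riem}, we fix a commutative Riemannian triple.
\end{assumption}

\subsection{Fibres and functional calculus}

By polarising (C) we obtain the symmetric bilinear map
\[
q(a,b):=-\tfrac12\{[D,a],[D,b]\}=-\tfrac12[[\Delta,a],b]\in\A,\qquad q(a):=q(a,a).
\]
Let $c\in\A+\C1$ and $\xi\in\E$. If $c\xi=0$, then $c^2D\xi=-[D,c]c\xi=0$. Since $c$ is normal, this shows that
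\begin{equation}
\label{eq:local}
c\xi=0\quad\Longrightarrow\quad cD\xi=0 .
\end{equation}
In particular $c\Delta c'=0$ whenever $c,c'\in\A+\C1$ satisfy $cc'=0$. Both this identity and $[[\Delta,a],b]=-2q(a,b)$ extend from $\E$ to $\mH^\infty$, by pairing with vectors in $\E$ and taking adjoints.

We will also use the expansion
\begin{equation}
\label{eq:binomial}
\Lambda^kP=\sum_{j=0}^k\binom kj\ad_\Delta^j(P)\Lambda^{k-j}.
\end{equation}
Together with (R), it shows that $\ad^m_\Delta(a)\colon\mH^{2k+m}\to\mH^{2k}$ is bounded for all $k,m\geq0$.

The measure $\mu$ has full support, because $\|c\xi\|^2=\int|c|^2(\xi|\xi)\,d\mu$ for $c\in C_0(X)$. An identity between continuous functions can therefore be checked by integrating it against elements of $\A$. If $(\xi_j)$ is a frame for $a$, then
\begin{equation}
\label{eq:parseval}
(\eta|\eta')=\sum_j(\eta|\xi_j)(\xi_j|\eta')\qquad\text{on }\{a\ne0\}.
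\end{equation}
Thus $(\cdot|\cdot)(x)$ is positive semi-definite, and the quotient of $\E$ by its null space is a finite-dimensional Hilbert space $E_x$. We write $\xi(x)$ for the class of $\xi$. The frame expansion shows that an $\A$-linear endomorphism of $\E$ acts on each $E_x$. Taking the trace of \eqref{eq:parseval} gives
\begin{equation}
\label{eq:rank}
\dim E_x=\rho(x)\quad\text{on }\{a\neq0\},\qquad\text{where }\rho:=\sum_j(\xi_j|\xi_j)\in\A .
\end{equation}
So $\dim E_x$ is locally constant. It is non-zero because $C_0(X)$ acts faithfully.

For $\xi\in\E$ and $\eta\in\mH^\infty$ we put $(\xi|\eta):=(\xi|u\eta)$, where $u\in\A$ is real with $u\xi=\xi$. This does not depend on $u$.

\begin{lem}
\label{lem:calculus}
The following statements hold.
\begin{enumerate}
\item For $\xi\in\E$, the map $\eta\mapsto(\xi|\eta)$ is continuous from $\mH^\infty$ to $C_0(X)$.
\item For real $a\in\A$, the unitary $e^{isa}$ preserves $\mH^\infty$, and
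\begin{equation}
\label{eq:osc}
e^{-isa}\Lambda e^{isa}=\Lambda+is[\Delta,a]+s^2q(a).
\end{equation}
\item If $a_1,\dots,a_r\in\A$ are real and $F\in C^\infty(\R^r)$ vanishes at $0$, then $F(a_1,\dots,a_r)\in\A$.
\end{enumerate}
\end{lem}
\begin{proof}
1) The graph is closed, since $\int c\,(\xi|\eta)\,d\mu=\la\xi|c\eta\ra$ for $c\in\A$.

2) The exponential series converges on each $\mH^{2k}$. The formula follows by differentiating in $s$, since $q(a)$ commutes with $a$.

3) By \eqref{eq:osc}, the norm of $e^{isa_j}$ on $\mH^{2k}$ grows at most polynomially in $s$. We may take $F$ compactly supported, and then Fourier inversion shows that $f:=F(a_1,\dots,a_r)$ preserves $\mH^\infty$. If $u$ is a local unit for the $a_j$, then $f=uf$, so $f$ preserves $\E$. Testing against $\A$ gives $(\xi|f\eta)=f(\xi|\eta)$. With a frame for $u$ we therefore find $f\rho=\sum_j(\xi_j|f\xi_j)\in\A$. By \eqref{eq:rank}, $\rho$ takes finitely many non-zero values on $\{u\neq0\}$, so some polynomial $P$ satisfies $\rho P(\rho)=1$ there. Hence $f=f\rho P(\rho)\in\A$.
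\end{proof}

By 3) and the density of $\A$ in $C_0(X)$, the algebra $\A$ contains a cut-off function for any compact set, supported in any given neighbourhood of it.

For real $a$, the operator $[D,a]$ is $\A$-linear and skew-symmetric. It induces a skew-adjoint operator $d_xa$ on $E_x$ with square $-q(a)(x)$. Hence
\[
T_x^*:=\{d_xa: a\in\A\text{ real}\}
\]
is a finite-dimensional real vector space, on which $q$ defines a positive-definite inner product.

\subsection{Flows}

Fix a real $a\in\A$, and put $L:=-\frac12[\Delta,a]$ and $\delta b:=[L,b]=q(a,b)$. Then $L$ is skew-symmetric on $\mH^\infty$, and $\delta$ is a derivation of $\A$. The following lemma is a form of Nelson's commutator theorem \cite[\S X.5]{RS}.

\begin{lem}
\label{lem:group}
There is a unitary group $U_t$, bounded on each $\mH^{2k}$ locally uniformly in $t$, such that for $\xi\in\mH^\infty$ the curve $U_t\xi$ is smooth in $\mH^\infty$ with derivative $LU_t\xi$.
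\end{lem}
\begin{proof}
Let $R_\epsilon:=(1+\epsilon\Delta)^{-1}$ and $L_\epsilon:=R_\epsilon LR_\epsilon$. Then $L_\epsilon$ is skew-adjoint on $\mH$ and bounded on each $\mH^{2k}$. By \eqref{eq:binomial} and (R), we have $\|[\Lambda^k,L_\epsilon]w\|\le C_k\|w\|_{2k}$ uniformly in $\epsilon$. For $w=e^{tL_\epsilon}\xi$ this gives
\[
\Big|\frac d{dt}\|w\|_{2k}^2\Big|=2\big|\operatorname{Re}\la\Lambda^kw|[\Lambda^k,L_\epsilon]w\ra\big|\le2C_k\|w\|_{2k}^2 ,
\]
so $\|w\|_{2k}\le e^{C_k|t|}\|\xi\|_{2k}$. Since $\|(L-L_\epsilon)w\|\le C\epsilon\|w\|_4$, Duhamel's formula shows that $e^{tL_\epsilon}\xi$ converges in $\mH$ as $\epsilon\to0$, locally uniformly in $t$. By interpolation it converges in $\mH^\infty$, and the limit $U_t\xi$ solves $\dot w=Lw$. Skew-symmetry shows that solutions of this equation have constant norm. They are therefore unique, which gives the group law.
\end{proof}

\begin{lem}
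\label{lem:flow}
There is a one-parameter group of homeomorphisms $\phi_t$ of $X$ such that $b\circ\phi_t=U_tbU_{-t}\in\A$ for all $b\in\A$. Moreover, $b\mapsto b\circ\phi_t$ induces isomorphisms $T^*_{\phi_t(x)}\to T_x^*$.
\end{lem}
\begin{proof}
For the first statement it suffices to show that $U_t\A U_{-t}\subset\A$ for small $|t|$. If $c\in\A+\C1$ satisfies $ca=0$, then $cL=Lc=0$, and so $cU_t=U_tc=c$. Let $u$ be a local unit for $a$, and put $Z:=\supp u$. Then $U_t\xi=uU_t\xi+(1-u)\xi$, so $U_t$ preserves $\E$. Also, $(1-u)b$ commutes with $U_t$ for all $b\in\A$. We may therefore assume that $b$ vanishes outside $Z$.

For $\xi,\eta\in\E$ and $c\in\A$, the skew-symmetry of $L$ gives
\begin{equation}
\label{eq:div}
\int c\,\big((L\xi|\eta)+(\xi|L\eta)\big)\,d\mu=-\int\delta(c)\,(\xi|\eta)\,d\mu .
\end{equation}
Take a frame $(\xi_j)$ for a local unit of $u$, and consider the elements
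\[
\rho_t:=\sum_j(U_t\xi_j|U_t\xi_j),\qquad n_t:=\sum_j(U_t\xi_j|U_tb\xi_j)
\]
of $\A$. They are smooth curves in $C_0(X)$, by Lemma~\ref{lem:calculus}.1) and \eqref{eq:parseval}. The function $n_t$ vanishes outside $Z$. By \eqref{eq:rank} there is $\epsilon>0$, independent of $b$, such that $\rho_t>\frac12$ on $Z$ for $|t|<\epsilon$. Lemma~\ref{lem:calculus}.3) then gives $b_t\in\A$, vanishing outside $Z$, with $n_t=b_t\rho_t$. This is again a smooth curve in $C_0(X)$, and $b_0=b$. Applying \eqref{eq:div} twice, we find
\[
\int c\,\dot b_t\rho_t\,d\mu=\int(c\,\dot n_t-c\,b_t\dot\rho_t)\,d\mu
=\int\big(\delta(cb_t)-\delta(c)b_t\big)\rho_t\,d\mu=\int c\,\delta(b_t)\rho_t\,d\mu .
\]
Hence $\dot b_t=\delta b_t$ on $Z$. Outside $Z$ both sides vanish. It follows that $b_tU_t\xi$ solves $\dot w=Lw$ with initial value $b\xi$, for each $\xi\in\mH^\infty$. By uniqueness, $U_tbU_{-t}=b_t\in\A$.

For the second statement, let $b\in\A$ be real and $\xi\in\mH^\infty$. Since $U_t$ is bounded on $\mH^2$, we have
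\[
\|\Lambda e^{is\,b\circ\phi_t}U_t\xi\|=\|\Lambda U_te^{isb}\xi\|\le C_t\|\Lambda e^{isb}\xi\| .
\]
We divide by $s^2$ and let $s\to\infty$. By \eqref{eq:osc} this yields
\[
\|q(b\circ\phi_t)U_t\xi\|\le C_t\|q(b)\xi\|=C_t\|(q(b)\circ\phi_t)U_t\xi\| .
\]
So $q(b\circ\phi_t)\le C_t\,q(b)\circ\phi_t$ pointwise, and the map $T^*_{\phi_t(x)}\to T_x^*$ is well-defined. Its inverse is induced by $\phi_{-t}$.
\end{proof}

\begin{lem}
\label{lem:ball}
Let $x\in X$, and choose real $a_1,\dots,a_r\in\A$ such that the $d_xa_j$ form an orthonormal basis of $T_x^*$. There are an open ball $B\subset\R^r$ around $0$ and a continuous map $\Phi\colon B\to X$ with $\Phi(0)=x$, such that $a_j(\Phi(y))=a_j(x)+y_j$. Furthermore, for each real $b\in\A$ the function $b\circ\Phi$ is smooth, and
\begin{equation}
\label{eq:chain}
d_{\Phi(y)}b=\sum_j\partial_j(b\circ\Phi)(y)\,d_{\Phi(y)}a_j .
\end{equation}
\end{lem}
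\begin{proof}
Let $U^j$ and $\phi^j$ be the groups associated with $a_j$. For $t\in\R^r$ put $\Phi(t):=\phi^1_{t_1}\cdots\phi^r_{t_r}(x)$ and $W_t:=U^r_{t_r}\cdots U^1_{t_1}$. Choose $\xi\in\E$ with $(\xi|\xi)(x)=1$. Then
\[
b(\Phi(t))=(\xi|W_tbW_t^{-1}\xi)(x),
\]
which is smooth in $t$ by Lemmas~\ref{lem:calculus} and~\ref{lem:group}. In particular $\Phi$ is continuous. Its derivatives are given by
\[
\partial_j(b\circ\Phi)(t)=q\big(a_j,\,b\circ\phi^1_{t_1}\cdots\phi^{j-1}_{t_{j-1}}\big)\big(\phi^j_{t_j}\cdots\phi^r_{t_r}(x)\big).
\]
By Lemma~\ref{lem:flow} we have $\dim T^*_{\Phi(t)}=r$, and $d_{\Phi(t)}b=0$ implies $d(b\circ\Phi)(t)=0$.

Since $\partial_j(a_k\circ\Phi)(0)=\delta_{jk}$, we can reparametrise $\Phi$ near $0$ so that $a_j(\Phi(y))=a_j(x)+y_j$. Then $d_{\Phi(y)}b\mapsto d(b\circ\Phi)(y)$ is a well-defined linear map between spaces of dimension $r$, which sends $d_{\Phi(y)}a_j$ to $dy_j$. It is therefore an isomorphism, and \eqref{eq:chain} follows.
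\end{proof}

\subsection{The manifold}

So far the image of $\Phi$ could be a thin subset of $X$, like a piece of a leaf in a lamination. We exclude this by constructing a smooth vector which is supported in the image and does not vanish at $x$.

\begin{prop}
\label{prop:open}
For every sufficiently small closed ball $B'\subset B$ around $0$, the set $\Phi(B')$ is a neighbourhood of $x$.
\end{prop}
\begin{proof}
By Gram--Schmidt, Lemma~\ref{lem:calculus}.3) and \eqref{eq:rank}, there are $e_1,\dots,e_m\in\E$ which form an orthonormal basis of the fibre at each point of an open set $O\ni x$. We shrink $B$ so that $\Phi(B)\subset O$. For $\eta\in\mH^\infty$ write $\eta^\alpha:=(e_\alpha|\eta)\in\A$, and define
\[
\Phi^*\colon\mH^\infty\to C^\infty(B,\C^m),\qquad \Phi^*\eta:=(\eta^\alpha\circ\Phi)_\alpha .
\]
This map is continuous, by Lemma~\ref{lem:calculus}.1) and the closed graph theorem.

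The vector $\eta-\sum_\alpha\eta^\alpha e_\alpha$ is annihilated by all $c\in\A$ supported in $O$. By \eqref{eq:local} and the identity $c\Delta c'=0$ which follows it, we may compute $D$ and $\Delta$ over $O$ from the expansion $\sum_\alpha\eta^\alpha e_\alpha$. Now $D(\eta^\alpha e_\alpha)=[D,\eta^\alpha]e_\alpha+\eta^\alpha De_\alpha$, so \eqref{eq:chain} gives
\begin{equation}
\label{eq:DB}
\Phi^*D=D_B\Phi^*\ \text{ on }\E,\qquad \Phi^*\Delta=D_B^2\Phi^*\ \text{ on }\mH^\infty,\qquad D_B:=\sum_j\gamma^j\partial_j+\beta .
\end{equation}
Here $\gamma^j$ and $\beta$ are the smooth matrices with entries $(e_\alpha|[D,a_j]e_{\alpha'})\circ\Phi$ and $(e_\alpha|De_{\alpha'})\circ\Phi$. The leading part of $D_B^2$ is the scalar operator $-\sum g^{jk}\partial_j\partial_k$, where the matrix $g^{jk}:=q(a_j,a_k)\circ\Phi$ is positive-definite.

For $\eta\in\mH^\infty$, the smooth function $w(t):=\Phi^*\cos(t\sqrt\Delta)\eta$ thus solves the ordinary wave equation $\partial_t^2w+D_B^2w=0$ on $\R\times B$. This equation has finite propagation speed, by the usual local energy estimate. (For $r=0$ it is an ordinary differential equation.) Define $\ell(\eta):=\eta^1(x)$. It follows that there is $\tau>0$ such that, for all $\eta\in\mH^\infty$,
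\begin{equation}
\label{eq:speed}
\Phi^*\eta=0\text{ on }B'\quad\Longrightarrow\quad\ell\big(\cos(t\sqrt\Delta)\eta\big)=0\quad\text{for }|t|\le\tau .
\end{equation}

Choose an even function $\chi\ge0$ in $C_c^\infty(-\frac\tau2,\frac\tau2)$ with integral $1$, and put
\[
S:=\int\chi(t)\cos(t\sqrt\Delta)\,dt,\qquad\text{so that}\qquad S^2=\int(\chi*\chi)(t)\cos(t\sqrt\Delta)\,dt .
\]
The operator $S$ is self-adjoint, and maps $\mH$ continuously into $\mH^\infty$. Since $\ell(e_1)=1$, we have $\ell(Se_1)\ne0$ if $\supp\chi$ is small enough. Hence $\ell\circ S=\la h|\cdot\ra$ for some non-zero $h\in\mH$. The vector $k:=Sh\in\mH^\infty$ satisfies
\[
k^1(x)=\|h\|^2>0,\qquad \la k|\eta\ra=\ell(S^2\eta).
\]
Let $z\notin\Phi(B')$, and choose a real $c\in\A$ with $c(z)=1$ which vanishes on the compact set $\Phi(B')$. Applying \eqref{eq:speed} to $\eta=c^2k$ gives $\|ck\|^2=\ell(S^2c^2k)=0$, and so $k^1(z)=0$. The open neighbourhood $\{k^1\ne0\}$ of $x$ is therefore contained in $\Phi(B')$.
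\end{proof}

\begin{thm}
\label{thm:riem}
Every commutative Riemannian triple is unitarily equivalent to the triple $(C_c^\infty(M),L^2(M,E),D)$ of a Dirac space, with $\E=\Gamma_c^\infty(E)$. This Dirac space is unique up to isomorphism.
\end{thm}
\begin{proof}
The map $\Phi|_{B'}$ is a continuous injection of a compact space, and hence an embedding. By Proposition~\ref{prop:open}, $(a_1,\dots,a_r)$ is a chart near $x$, in which all elements of $\A$ are smooth. Since their components lie in $\A$, these charts are smoothly compatible. We write $M$ for $X$ with this atlas. The matrices $g^{jk}$ define a smooth Riemannian metric with $g^{-1}(da,db)=q(a,b)$. Each component of $M$ is then metrisable, and hence second countable. There are only countably many components, as $\mH$ is separable.

We have $\A\subset C_c^\infty(M)$. A smooth function with compact support in a chart has the form $c\,F(a_1,\dots,a_r)$ with a cut-off function $c\in\A$, and so lies in $\A$ by Lemma~\ref{lem:calculus}.3). A partition of unity gives $\A=C_c^\infty(M)$. The local bases $(e_\alpha)$ make $E:=\bigsqcup_xE_x$ into a smooth Hermitian bundle, and another partition of unity gives $\E=\Gamma_c^\infty(E)$. By \eqref{eq:DB}, $D$ is of Dirac type.

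It remains to identify $\mu$. We apply \eqref{eq:div} with $a=a_j$ and $\xi=\eta=e_1$, replace $c$ by $g_{kj}c$, and sum over $j$. This shows that, in the chart, $\partial_k\mu=f_k\mu$ as distributions, for smooth functions $f_k$. By iteration in the local Sobolev spaces, $\mu$ has a smooth density. The same equations show that the zero set of this density is open, so it is empty because $\mu$ has full support. We multiply the Hermitian metric of $E$ by $d\mu/\dvol_g$, and obtain $\mH=L^2(M,E)$.

For uniqueness, note that $\A$ determines $M$, the module $\E$ determines $E$, the map $q$ determines $g$, and the numbers $\la\xi|a\eta\ra$ then determine the Hermitian metric.
\end{proof}

In the unital case we obtain the manifold of \cite[Theorem 1.1]{Con13} from fewer hypotheses. Having dropped the orientation cycle, we of course do not obtain an orientation.

\begin{coro}
\label{coro:unital}
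Let $1\in\A$, let $D$ be self-adjoint, and suppose that $\A$ preserves $\E:=\bigcap_k\Dom D^k$. Assume that (F) holds, that $[[D,a],b]=0$ for $a,b\in\A$, and that every $\A$-linear endomorphism of $\E$ is bounded and lies in $\bigcap_m\Dom\ad^m_{|D|}$. Then $\A=C^\infty(M)$ for a closed manifold $M$, and $D$ is of Dirac type for a Riemannian metric.
\end{coro}
\begin{proof}
Let $\Delta=D^2$, and let $P$ be an endomorphism of $\E$. Iterating $\ad_\Delta(P)=\ad^2_{|D|}(P)+2\ad_{|D|}(P)|D|$ gives $\|\ad_\Delta^m(P)\xi\|\le C\|\xi\|_m$. In particular, (R) holds.

For real $a$ put $\omega:=[D,a]$, so that $e^{-isa}De^{isa}=D+is\omega$. For $\xi\in\E$ we have, as $s\to\infty$,
\[
\big\|[(D+is\omega)^2,P]\xi\big\|=\big\|[\Delta,P]e^{isa}\xi\big\|\le C\|e^{isa}\xi\|_1=O(s).
\]
Hence $\omega^2$ commutes with every $P$. Taking $P=(\xi_j|\cdot)\xi$ for a frame of $1$, evaluating at $\xi_j$ and summing over $j$, we get $\rho\,\omega^2=\sum_j(\xi_j|\omega^2\xi_j)$. By \eqref{eq:rank}, $\rho$ is invertible in $\A$. So $\omega^2\in\A$, and (C) follows by polarisation. Now apply Theorem~\ref{thm:riem}.
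\end{proof}

\begin{remark}
The frames in (F) cannot be omitted. Let the even smooth functions on the circle act on $L^2(S^1)$, with $D=-i\partial_\theta$ and $\E=C^\infty(S^1)$, and let $(\xi|\eta)$ be the even part of $\bar\xi\eta$. All the other conditions of Definition~\ref{defn:riem} hold, but $X$ is a closed interval.
\end{remark}

\section{Commutative Lorentzian triples}
\label{sec:lor}

\subsection{Reconstruction of spacetime}

We keep our standing assumptions on $\A$ and $\mH$. The data below are those of the Krein space approach \cite{Str06,Dun16}. The idea of expressing the time-orientation by a one-form appears in \cite{PS06,Fra14,BB18}.

\begin{defn}
Let $\E\subset\mH$ be dense with $\A\E=\E$. Let $\mJ$ be a self-adjoint unitary which preserves $\E$ and commutes with $\A$, and let $D\colon\E\to\E$ be such that $iD$ is symmetric for the Krein product $\la\cdot|\mJ\cdot\ra$. We call $(\A,\mH,D,\mJ)$ a \emph{commutative Lorentzian triple} if:
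\begin{enumerate}
\item the operator $D$ satisfies (C);
\item the Wick rotation $D_+$, defined by \eqref{eq:wick}, satisfies (R);
\item the module $\E$ satisfies (F);
\item for each $a\in\A$, the operator $a\mJ$ is a finite sum $\sum_jb_j[D,c_j]$ with $b_j,c_j\in\A$.
\end{enumerate}
\end{defn}

\begin{thm}
\label{thm:lor}
Up to unitary equivalence, the commutative Lorentzian triples are precisely the quadruples $(C_c^\infty(M),L^2(M,E),D,\mJ)$ of Dirac spacetimes. The triple determines the Dirac spacetime up to isomorphism.
\end{thm}
\begin{proof}
A Dirac spacetime satisfies 1) by definition, 2) and 3) by Proposition~\ref{prop:classical} applied to $D_+$, and 4) by a partition of unity.

Conversely, consider a commutative Lorentzian triple. Let $a\in\A$ have the local unit $u$. The proof of \eqref{eq:local} did not use symmetry, so $[D,a]=u[D,a]$. By 1) and 4),
\[
\nu(a):=-\tfrac12\{[D,a],\mJ\}=-\tfrac12\{[D,a],u\mJ\}
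\]
lies in $\A$. This defines a derivation of $\A$, and the identities \eqref{eq:symbols} hold. As $D_2$ is symmetric, $\nu(a)$ is real for real $a$. By \eqref{eq:symbols} the operator $D_+$ satisfies (C), so $(\A,\mH,D_+)$ is a commutative Riemannian triple. Theorem~\ref{thm:riem} identifies it with the triple of a Dirac space $(M,g_+,E,D_+)$.

Now $\nu$ is a real vector field on $M$, and $\mJ$ is a smooth self-adjoint endomorphism of $E$. The operators $D_1$ and $D_2$ are the parts of $D_+$ which anticommute and commute with $\mJ$, so $D$ is a first-order differential operator. Write $\gamma$ and $\gamma_1$ for the symbols of $D$ and $D_1$. For real covectors $\zeta$, the endomorphism $\gamma_1(\zeta)$ is skew-adjoint and anticommutes with $\mJ$, and \eqref{eq:symbols} gives
\[
\gamma(\zeta)=\gamma_1(\zeta)-\zeta(\nu)\mJ,\qquad g_+^{-1}(\zeta,\zeta)=-\gamma_1(\zeta)^2+\zeta(\nu)^2\ge\zeta(\nu)^2 .
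\]
Thus $|\nu|_{g_+}\le1$. By 4), at each point we have $\mJ=\gamma(\theta)$ for a complex covector $\theta$. This forces $\theta(\nu)=-1$ and $\gamma_1(\theta)=0$. Taking the skew-adjoint part gives $\gamma_1(\operatorname{Re}\theta)=0$, so we may take $\theta$ real. Then $|\theta|_{g_+}=1$. It follows that $|\nu|_{g_+}=1$ and $\theta=-g_+(\nu,\cdot)$.

Consequently $g^{-1}:=g_+^{-1}-2\nu\otimes\nu$ defines a Lorentzian metric, for which $\nu$ is a unit timelike vector field and $\mJ=\gamma(g(\nu,\cdot))$. By \eqref{eq:symbols}, $D$ is of Dirac type for $g$. Uniqueness follows from Theorem~\ref{thm:riem}.
\end{proof}

\begin{remark}
Spin structures are recognised in the usual way. Suppose that there is a grading operator which preserves $\E$, commutes with $\A$ and anticommutes with $D$. Suppose also that every $\A$-linear endomorphism of $\E$ commuting with $[D,\A]$ is a function. The fibres of $E$ are then irreducible Clifford modules. So the dimension is even, and the grading is a multiple of the Clifford volume element, which orients $M$. By \cite{Ply86}, applied to $g_+$, the bundle $E$ is the spinor bundle of a spin$^c$ structure.
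\end{remark}

\subsection{Global hyperbolicity}

A \emph{multiplier} is a function $f$ on $X$ with $f\A\subset\A$. It acts on $\E$ by $f(a\xi):=(fa)\xi$. The first part of the next definition follows the temporal Lorentzian spectral triples of \cite{Fra14}.

\begin{defn}
A \emph{time operator} for a commutative Lorentzian triple is a real multiplier $T$ such that $N[D,T]=-\mJ$ for a strictly positive multiplier $N$. It is called \emph{deterministic} if $iN^{\frac12}\mJ DN^{\frac12}$ is essentially self-adjoint on $\E$ and generates a unitary group which preserves $\E$.
\end{defn}

\begin{thm}
\label{thm:gh}
Let $(\A,\mH,D,\mJ)$ be a commutative Lorentzian triple with a time operator $T$, and let $(M,g,\nu,E,D)$ be its Dirac spacetime.
\begin{enumerate}
\item The operator $T$ is a smooth temporal function on $(M,g)$ with lapse $N$. It is deterministic if and only if it is Cauchy.
\item If $T$ is deterministic, then $(M,g)$ is globally hyperbolic and isometric to $(\Sigma_0\times\R,g_\bullet-N^2dT^2)$. Moreover, $D$ is unitarily equivalent to the operator \eqref{eq:product} built from a family of Dirac-type operators on the Cauchy hypersurfaces.
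\end{enumerate}
Conversely, the Dirac operator of every globally hyperbolic spin manifold defines a commutative Lorentzian triple with a deterministic time operator.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:lor}, the multipliers are the smooth functions on $M$, so a time operator is a solution of \eqref{eq:time}. Statement 1) is then Theorem~\ref{thm:cauchy}, and 2) follows from Proposition~\ref{prop:slices}. Conversely, every globally hyperbolic manifold admits a Cauchy temporal function $T$ \cite{BS05}. We let $\nu$ be the future-directed unit normal of its level sets, and apply Theorems~\ref{thm:lor} and~\ref{thm:cauchy} to the resulting Dirac spacetime.
\end{proof}

\end{document}
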